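# Secrecy capacity with rate-limited randomness from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bloch and Kliewer determined the strong secrecy capacity of a wiretap channel with a less capable eavesdropper when the encoder's only randomness is a given memoryless source. We give a short, self-contained proof. The raw source string indexes a random codebook, and one application of Jensen's inequality yields both reliability and secrecy, with exponential decay. The same lemma and the chain rule also settle general wiretap channels.

## 1. The theorem and earlier proofs

Alphabets are finite and logarithms are natural. Alice sends $X^n$ over a memoryless channel $W_{YZ|X}$. Bob receives $Y^n$ and Eve receives $Z^n$. Alice's only randomness is a string $S^n$ of i.i.d. symbols with an arbitrary law $p_S$ of entropy $h$.

A code of rate $R$ has a message $M$, uniform on $\lceil e^{nR}\rceil$ values and independent of $S^n$, a deterministic encoder $X^n=f(M,S^n)$, and a decoder $\hat M(Y^n)$. Put
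$$P_e=\Pr[\hat M\ne M],\qquad L=I(M;Z^n).$$
The secrecy capacity $C_s$ is the supremum of the rates at which some sequence of codes has $P_e\to0$ and $L\to0$.

**Theorem 1** (Bloch–Kliewer [1, Proposition 1]). *Suppose Eve's channel is less capable, that is, $I(X;Z)\le I(X;Y)$ for every input law. Then*
$$C_s=\max\bigl\{I(X;Y|U)-I(X;Z|U)\;:\;I(X;Z|U)\le h\bigr\},\tag{1}$$
*where the maximum is over laws $P_{UX}W_{YZ|X}$.*

The statement in [1] also lists a variable $V$ between $U$ and $X$. It occurs in neither the objective nor the constraint, so the two statements are equivalent. Our proof also shows that binary $U$ suffices, that $P_e$ and $L$ can be made exponentially small at every rate below $C_s$, and that the converse needs only $L=o(n)$.

### Earlier proofs

The achievability proof in [1] has five ingredients:

1. a typicality analysis of decoding for a superposition code;
2. a soft-covering (resolvability) lemma in total variation, proved by a three-term typicality split and a variance estimate;
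3. a quoted lemma that extracts nearly uniform numbers from $S^n$;
4. a transfer of the guarantees from uniform to nearly uniform numbers;
5. a quoted lemma that converts total variation into mutual information.

Independently, Watanabe and Oohama [2] solved the problem for general channels, with additional messages, when the randomness is uniform. They prove a resolvability lemma for superposition codes and treat decoding separately. Chou and Bloch [8] treat that setting with polar codes. A related multiplexing problem is solved in [9].

The shortest proof I know how to assemble from published parts avoids ingredients 3–5. For secrecy it uses the relative-entropy resolvability bound for a non-uniform index, due to Hayashi and Matsumoto [5] and Hou and Kramer [6], following Hayashi [3, 4]. For reliability it uses a separate coding theorem, such as that of Yassaee, Aref and Gohari [7]. It thus needs two random-coding estimates. For general channels, the route of [2] also needs the superposition version of resolvability.

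### What is new

The contribution is the proof, which needs **one** random-coding estimate. Written as a lower bound on mutual information, the Jensen bound behind resolvability is symmetric in two quantities: the surprisal of the index and the information density of the channel. Read one way it gives secrecy, and read the other way it gives reliability. As a result:

- No separate coding theorem or analysis of decoding error events is needed. Neither are typical sets, total variation or randomness extraction.
- For general channels, the superposition resolvability lemma is replaced by the chain rule (Section 5).

To my knowledge the theorem has not been proved this way. The individual devices are known. Inequality (3) below is a rearrangement of the bound in [6, Appendix A], and bounding its logarithm by a power follows Hayashi [4]. The chain-rule decomposition of the leakage goes back to Wyner [10]. The converse is a shortened form of the Csiszár–Körner argument [11] used in [1].

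We assume only the basic properties of entropy, the inequalities of Jensen and Fano, and elementary facts about convex sets.

## 2. The lemma

Write $\alpha_n\approx\alpha_n'$ if $|\alpha_n-\alpha_n'|=O(e^{-cn})$ for some $c>0$.

For constants $R,\beta\ge0$, call $T=(M,S^k)$ with $k=\lfloor\beta n\rfloor$ an *index of rate* $r=R+\beta h$. Then $H(T)=nr+O(1)$. When $R=0$, the index is just $S^k$. Let $p$ denote the law of $T$.

Fix a law $P_{UXB}$, where $B$ stands for either receiver's output. A *random codebook* $C$ is drawn independently of $T$. It consists of an i.i.d. string $U^n\sim P_U^n$ and, given $U^n$, independent words
$$x(t)\sim\prod_i P_{X|U}(\cdot|U_i),$$
one for each value $t$ of $T$. Send $X^n=x(T)$ and, given $(T,C)$, draw $B^n$ from $\prod_iP_{B|UX}(\cdot|U_i,X_i)$. Conditioning on $T=t$ shows two facts.

- **(F1)** The triples $(U_i,X_i,B_i)$ are i.i.d. with law $P_{UXB}$, and their sequence is independent of $T$.
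- **(F2)** Given $(T,U^n,X^n,B^n)$, each unsent word still has law $\prod_iP_{X|U}(\cdot|U_i)$.

Put $J=I(X;B|U)$. The information $I(T;B^n|C)$ is at most $H(T)$. By (F1), also
$$I(T;B^n|C)\le H(B^n|U^n)-H(B^n|U^n,X^n)=nJ.\tag{2}$$
The lemma says that a random codebook attains the smaller of these two bounds.

**Lemma.** *If $T$ is an index of rate $r\ne J$, then*
$$I(T;B^n|C)\approx\min\{H(T),\,nJ\}.$$

*Proof.* Define the random quantities
$$w(x^n)=\prod_iP_{B|UX}(B_i|U_i,x_i),\qquad q=\prod_iP_{B|U}(B_i|U_i),$$
$$a=-\ln p(T),\qquad b=\ln\frac{w(X^n)}{q}.$$
Then $\mathbb Ea=H(T)$ and $\mathbb Eb=nJ$. By (F2), for $t\ne T$ the conditional mean of $w(x(t))$ given $(T,U^n,X^n,B^n)$ is $q$. Jensen's inequality over the unsent words, together with $\sum_{t\ne T}p(t)\le1$, gives
$$I(T;B^n|C)=-\mathbb E\ln\frac{\sum_tp(t)\,w(x(t))}{w(X^n)}\;\ge\;-\mathbb E\ln\bigl(e^{-a}+e^{-b}\bigr).\tag{3}$$

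Now use the symmetry
$$-\ln(e^{-a}+e^{-b})=a-\ln(1+e^{a-b})=b-\ln(1+e^{b-a}).$$
For $0<s\le1$ and $y\ge0$ we have $s\ln(1+y)\le\ln(1+y^s)\le y^s$. Given $0<|\theta|\le1$, apply this with $s=|\theta|$ to the first form if $\theta>0$, and to the second if $\theta<0$. In both cases,
$$I(T;B^n|C)\ge\min\{H(T),nJ\}-\frac1{|\theta|}\,\mathbb Ee^{\theta(a-b)}.$$

By (F1) the last expectation factorizes. It equals $e^{n\varphi(\theta)+O(1)}$, where the $O(1)$ comes from rounding and
$$\varphi(\theta)=\theta R+\beta\ln\mathbb E\bigl[p_S(S_1)^{-\theta}\bigr]+\ln\mathbb E\left[\left(\frac{P_{B|U}(B|U)}{P_{B|UX}(B|U,X)}\right)^{\theta}\right].$$
These expectations are finite sums over outcomes of positive probability, so $\varphi$ is smooth. Since $\varphi(0)=0$ and $\varphi'(0)=r-J\ne0$, some $\theta$ with $0<|\theta|\le1$ has $\varphi(\theta)<0$. ∎

## 3. Achievability

Rate $0$ is trivially achievable. Fix $P_{UX}$, write $I_Y=I(X;Y|U)$ and $I_Z=I(X;Z|U)$, and suppose that $I_Z\le h$ and $0<R<I_Y-I_Z$.

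**The code.** If $I_Z=0$, put $\beta=0$. Otherwise we may assume $I_Z<h$. Indeed, giving $U$ a new value of small probability $\varepsilon$, on which $X$ is constant, multiplies both $I_Y$ and $I_Z$ by $1-\varepsilon$. We can then choose $\beta\in(0,1)$ with
$$I_Z<\beta h<I_Y-R.$$
Use a random codebook $C$ with index $T=(M,S^k)$, where $k=\lfloor\beta n\rfloor\le n$.

**Bob.** The index has rate $R+\beta h<I_Y$. The lemma with $B=Y$ gives
$$H(M|Y^n,C)\le H(T)-I(T;Y^n|C)\approx0.$$

**Eve.** By the chain rule and (2),
$$I(M;Z^n|C)=I(T;Z^n|C)-I(S^k;Z^n|M,C)\le nI_Z-I(S^k;Z^n|M,C).$$
If $I_Z=0$, the leakage is therefore zero. Otherwise, condition on $M=m$. The output then depends on $C$ only through $(U^n,x(m,\cdot))$. This is a random codebook, with the same law for every $m$, whose index $S^k$ has rate $\beta h>I_Z$. The lemma with $B=Z$ gives $I(S^k;Z^n|M,C)\approx nI_Z$. Hence $I(M;Z^n|C)\approx0$.

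**Fixing the codebook.** Choose a realization of $C$ for which $H(M|Y^n)+I(M;Z^n)$ is at most its average, which is exponentially small. The encoder $f(m,s^n)=x(m,s^k)$ is now deterministic. Let Bob output the most probable message. Since $1-y\le-\ln y$,
$$P_e=\mathbb E\bigl[1-\max_mP(m|Y^n)\bigr]\le\mathbb E\bigl[-\ln P(M|Y^n)\bigr]=H(M|Y^n).$$
Thus $P_e+L\approx0$. ∎

## 4. Converse

**The feasible set.** For an input law $P$, let $g(P)=I(X;Y)-I(X;Z)$. As $P$ varies, the points $(I(X;Z),g(P))$ form a compact set $\Gamma\subset\mathbb R^2$ containing the origin. The pairs
$$\bigl(I(X;Z|U),\;I(X;Y|U)-I(X;Z|U)\bigr)$$
form its convex hull $K$, which is also compact. So the maximum in (1) is attained.

A maximizer is not interior to $K$, so it lies on a supporting line. When it is written as a mixture of points of $\Gamma$ with positive weights, all those points lie on that line, and the two outermost suffice. Thus binary $U$ is enough.

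**Two bounds.** Take any code and put $U_i=(Y^{i-1},Z_{i+1}^n)$. Because the channel is memoryless, $(Y_i,Z_i)$ has law $W(\cdot|X_i)$ given $(M,U_i,X_i)$. First,
$$
\begin{aligned}
\sum_iI(X_i;Z_i|U_i)&\le\sum_i\bigl[H(Z_i|Z_{i+1}^n)-H(Z_i|X_i)\bigr]\\
&=I(X^n;Z^n)=I(M,S^n;Z^n)\le L+nh.
\end{aligned}\tag{4}
$$
Second, $(U_i,Y_i)$ and $(U_{i+1},Z_{i+1})$ consist of the same variables. Fano's inequality and telescoping therefore give
$$
\begin{aligned}
(1-P_e)nR-\ln2-L&\le I(M;Y^n)-I(M;Z^n)\\
&=\sum_i\bigl[I(M;U_i,Y_i)-I(M;U_i,Z_i)\bigr]\\
&=\sum_i\bigl[I(M;Y_i|U_i)-I(M;Z_i|U_i)\bigr].
\end{aligned}\tag{5}
$$
By the chain rule, the $i$th term of the last sum equals
$$\bigl[I(X_i;Y_i|U_i)-I(X_i;Z_i|U_i)\bigr]-\bigl[I(X_i;Y_i|U_i,M)-I(X_i;Z_i|U_i,M)\bigr].$$
The second bracket is nonnegative, by the less capable hypothesis applied for each value of $(U_i,M)$.

**Conclusion.** Each $(U_i,X_i)$ defines a point of $K$. By (4) and (5), the average $(\xi_n,\eta_n)\in K$ of these $n$ points satisfies
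$$\xi_n\le h+\frac Ln,\qquad \eta_n\ge(1-P_e)R-\frac{L+\ln2}{n}.$$
If $P_e\to0$ and $L/n\to0$, a limit point $(\xi,\eta)\in K$ has $\xi\le h$ and $\eta\ge R$. This completes the proof of Theorem 1. ∎

*Remark.* The source alphabet may also be countable. The converse is unchanged. For achievability with $0<I_Z<h$, first merge all but finitely many source symbols into one, keeping the entropy above $I_Z$.

## 5. General channels from the same lemma

This section is not needed for Theorem 1. It proves, for any memoryless source, the formula that Watanabe and Oohama [2] obtained for uniform randomness. As in [2], the code is the two-layer code of Chia and El Gamal [12]. Its analysis needs no further estimate.

**Theorem 2.** *For every wiretap channel,*
$$C_s=\max\bigl\{I(V;Y|U)-I(V;Z|U)\;:\;I(X;Z|U)\le h\bigr\},$$
*where the maximum is over laws $P_{UVX}W_{YZ|X}$.*

*Converse.* We have $I(V;Y)-I(V;Z)=g(P_X)-\mathbb Eg(P_{X|V})$. The pairs $(P_X,\mathbb Eg(P_{X|V}))$ form the convex hull of the graph of $g$, which is compact. Hence the points $(I(X;Z),\,I(V;Y)-I(V;Z))$ form a compact set, and conditioning on $U$ yields its convex hull. Inequalities (4) and (5) did not use the less capable hypothesis. Take $V=M$ in them and conclude as in Section 4.

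*Achievability.* Put $J_1=I(V;Z|U)$ and $J_2=I(X;Z|U,V)$, so that $J_1+J_2=I(X;Z|U)=I_Z$. Suppose that $I_Z\le h$ and $0<R<I(V;Y|U)-J_1$.

If $I_Z=0$, put $\beta_1=\beta_2=0$. Otherwise assume $I_Z<h$ as in Section 3, and choose $\beta_1,\beta_2$ with
$$\beta_1h>J_1,\qquad\beta_2h>J_2,\qquad\beta_1+\beta_2\le1,\qquad R+\beta_1h<I(V;Y|U).$$
Let $S'$ and $S''$ be disjoint blocks of $S^n$ of lengths $\lfloor\beta_1n\rfloor$ and $\lfloor\beta_2n\rfloor$.

Draw a random codebook $C_1=(U^n,(v(m,s')))$ for $P_{UV}$. Given $C_1$, draw independent words
$$x(m,s',s'')\sim\prod_iP_{X|UV}(\cdot|U_i,v_i(m,s')).$$
Let $C$ consist of both layers, and send $x(M,S',S'')$. As in (2),
$$I(M,S',S'';Z^n|C)\le nI_Z.\tag{6}$$

Given $(M,S',C_1)$, the outputs arise from $(U^n,v(M,S'))$ through the memoryless channel $P_{YZ|UV}$. So the lemma applies to $C_1$ with $V$ in place of $X$, and
$$H(M|Y^n,C)\le H(M,S'|Y^n,C_1)\approx0.$$

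If $I_Z=0$, then (6) shows that nothing leaks. Otherwise the lemma gives
$$I(S';Z^n|M,C)\ge I(S';Z^n|M,C_1)\approx nJ_1,\qquad I(S'';Z^n|M,S',C)\approx nJ_2.$$
The inequality holds because $S'$ is independent of $(M,C)$. The second estimate applies the lemma to the words $x(m,s',\cdot)$, with $(U,V)$ in place of $U$.

Subtracting both terms from (6) leaves $I(M;Z^n|C)\approx0$, by the chain rule. Fix the codebook and decode as in Section 3. ∎
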